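\documentclass[final,1p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of the existence of non-monotone non-oscillating wavefronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Ivanov, Gomez and Trofimchuk found a Mackey-Glass type diffusive equation whose slow wavefronts are non-monotone but eventually monotone, while the fast ones oscillate slowly. In this note, we prove their theorem in full by elementary calculus. The birth function is chosen so that each profile is explicit until it passes the positive equilibrium, and obeys a linear first order equation afterwards. Both critical speeds are given in closed form. The proof needs no complex eigenvalues, asymptotic expansions, numerical root finding or earlier results on traveling waves.
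\end{abstract}

\end{frontmatter}

\section{Introduction and main results}\label{intro}

We consider the Mackey-Glass type reaction-diffusion equation
\begin{equation}\label{pde}
u_t(t,x) = \Delta u(t,x) - u(t,x) + g(u(t-h,x)), \quad u \geq 0,\ x \in \R^m,
\end{equation}
with equilibria $0$ and $\kappa>0$. A wavefront with speed $c>0$ is a positive classical solution $u(t,x)=\phi(ct+\nu\cdot x)$, $|\nu|=1$, such that $\phi(-\infty)=0$ and $\phi(+\infty)=\kappa$. Its profile $\phi$ solves
\begin{equation}\label{prof}
\phi''(t)-c\phi'(t)-\phi(t)+g(\phi(t-ch))=0, \quad t\in\R,
\end{equation}
and uniqueness is always understood up to translation. As in \cite{IGT}, the birth function $g$ is subject to a unimodality condition and a feedback condition:
\begin{description}
\item[{\rm\bf(UM)}] The function $g:\R_+\to\R_+$ is continuous, and its global maximum point $\theta$ is its only positive local extremum point. Moreover, $g(0)=0$, $g(\kappa)=\kappa$, $g'(0)>1$, $g'(\kappa)<1$, and $g(x)-x$ is positive on $(0,\kappa)$ and negative on $(\kappa,+\infty)$.
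\item[{\rm\bf(FC)}] $(g(x)-\kappa)(x-\kappa)<0$ for all $x\in[g(g(\theta)),g(\theta)]\setminus\{\kappa\}$.
\end{description}
Under these conditions, the possible shapes of $\phi$ are limited by the following alternative, which we quote only as background.
\begin{proposition}\label{P1}\cite{TTT}
If {\rm\bf(UM)}, {\rm\bf(FC)} hold and $g'(\kappa)<0$, then each wavefront profile is either eventually monotone or slowly oscillating around $\kappa$.
\end{proposition}
\begin{definition}\label{D1}
A profile $\phi$ is eventually monotone if it is monotone on some interval $[a,+\infty)$. Next, define $\bar\phi_t$ on $[-ch,0]\cup\{1\}$ by $\bar\phi_t(s)=\phi(t+s)-\kappa$ for $s\leq 0$ and $\bar\phi_t(1)=\phi'(t)$, and let ${\rm sc}(\bar\phi_t)$ be the number of its sign changes. The profile oscillates slowly around $\kappa$ if $\phi-\kappa$ is oscillatory and ${\rm sc}(\bar\phi_t)\in\{1,2\}$ for every $t$.
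\end{definition}

Proposition \ref{P1} does not tell whether an eventually monotone profile can fail to be monotone. Ivanov, Gomez and Trofimchuk \cite{IGT} showed that it can. Their main theorem provides a piece-wise linear $g$ satisfying {\rm\bf(UM)}, {\rm\bf(FC)} and positive numbers $h$, $c_*<c^*$ for which assertions a)--c) of Theorem \ref{main} below hold. Their proof uses Proposition \ref{P1}, the existence, non-existence and convergence theorems of \cite{TT}, the uniqueness theory of \cite{AGT}, and the location of the complex eigenvalues \cite{GT,TTT}. It also requires the exclusion of small solutions, eigenfunction expansions, a limit argument at $c=c_*$, and numerical bounds for the roots of a transcendental equation.

Non-monotone non-oscillating fronts were later found for the food-limited model \cite{HK1} and, at large speeds and by singular perturbation methods, for Nicholson's equation \cite{CH}. A simpler approach to uniqueness, still based on asymptotic expansions, was proposed in \cite{ST}. We are not aware of another proof of the complete theorem of \cite{IGT}.

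Our aim is to show that none of this machinery is needed. We keep the three-segment form of $g$ on $[0,g(\theta)]$ introduced in \cite{IGT}, but take different parameters:
\begin{equation}\label{g}
\kappa=1,\qquad \theta=7e^{-4},\qquad
g(x)=\left\{\begin{array}{ll}
e^4x, & 0\leq x\leq\theta,\\
\mbox{affine}, & \theta\leq x\leq 1/7,\\
1-(x-1)/7, & 1/7\leq x\leq 7.
\end{array}\right.
\end{equation}
Here $\theta<1/7$ because $e^2>7$, and the middle segment is determined by continuity. No profile reaches the level $g(\theta)=7$. To have {\rm\bf(UM)} on all of $\R_+$, we continue the graph by the polygonal line with vertices $(n,1/n)$, $n=7,8,\dots$

\begin{thm}\label{main}
The piece-wise linear function (\ref{g}) satisfies {\rm\bf(UM)} and {\rm\bf(FC)}. Set
$$h=1,\qquad c_*=2,\qquad c^*=\sqrt{28/(e^2-7)}.$$
Then $c_*<c^*$, and

a) equation (\ref{pde}) has exactly one wavefront for each speed $c\geq c_*$, and none for $c<c_*$;

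b) if $c\in[c_*,c^*]$, its profile is non-monotone but eventually monotone;

c) if $c>c^*$, its profile oscillates slowly around $\kappa$.
\end{thm}

The key step is the one-line estimate (\ref{over}): every profile climbs from $\theta$ to a level above $\kappa$ within one delay. From then on it stays in the interval where $g$ has slope $-1/7$, so that its shape can be read off a linear first order equation.

Several ingredients come from earlier work. The explicit leading edge, and the idea of evaluating the profile one delay after it reaches $\theta$, are from \cite{IGT}. An overshoot was obtained in \cite{CH} by inserting a lower bound for the leading edge into an integral formula. The factorization (\ref{fact}) appears in \cite[Section 2]{HK2}; reductions by means of a real characteristic root are much older, cf. \cite{DSS,PP}. Our uniqueness argument is related to that of \cite{ST}. The extremal exponent in Lemma \ref{edge} and the auxiliary function $W$ in the proof of c) follow familiar patterns of oscillation theory, cf. \cite{GL}. Everything we use is proved in the next section.

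\section{Proof of Theorem \ref{main}}\label{S2}

The function $g$ increases on $[0,\theta]$, decreases on $[\theta,+\infty)$, and $[g(g(\theta)),g(\theta)]=[1/7,7]$. Thus {\rm\bf(UM)} and {\rm\bf(FC)} hold, and
\begin{equation}\label{gb}
g\geq 1\ \mbox{ on }[e^{-4},1],\qquad g>1/7\ \mbox{ on }[e^{-4},7).
\end{equation}
Also, $c_*<c^*$ since $e^2<14$. With $x(t)=\phi(ct)$ and $\ep=c^{-2}$, equation (\ref{prof}) becomes
\begin{equation}\label{eq}
\ep x''(t)-x'(t)-x(t)+g(x(t-1))=0.
\end{equation}
We call a bounded positive solution $x:\R\to\R$ of (\ref{eq}) a {\it normalized wave} if $x(-\infty)=0$, $x(0)=\theta$, and $x(t)<\theta$ for $t<0$. Each rescaled wavefront profile has exactly one translate of this kind.

Set $d=\sqrt{1+4\ep}$, and let $z_1=-2/(1+d)<0<z_2$ be the roots of $\ep z^2-z-1$. Then (\ref{eq}) reads $\ep(D-z_1)(D-z_2)x=-g(x(t-1))$, where $D$ denotes differentiation. Hence every bounded solution satisfies
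\begin{align}
z_2x(t)-x'(t)&=\frac1\ep\int_0^{\infty}e^{z_1s}g(x(t-1-s))\,ds,\label{A}\\
x'(t)-z_1x(t)&=\frac1\ep\int_0^{\infty}e^{-z_2s}g(x(t-1+s))\,ds.\label{B}
\end{align}
Adding these relations, we get
\begin{equation}\label{K}
x(t)=\int_\R K(s)g(x(t-1-s))\,ds,\qquad K(s)=\frac1d\min\{e^{z_1s},e^{z_2s}\},\quad \int_\R K=1.
\end{equation}
In particular, $x<7$ for each normalized wave.

The characteristic functions of (\ref{eq}) at the two equilibria are
$$\chi_0(z)=\ep z^2-z-1+e^{4-z},\qquad \chi_\kappa(z)=\ep z^2-z-1-e^{-z}/7.$$
Only their real zeros matter.

\begin{lemma}\label{roots}
If $c<2$, then $\chi_0>0$ on $\R_+$. If $c\geq2$, then $\chi_0$ has exactly two real zeros counting multiplicity, $1<\mu_1\leq4\leq\mu_2$. The function $\chi_\kappa$ has a zero $\lambda_+=c^2+\alpha$ with $0<\alpha<1$. If $c\leq c^*$, it also has a zero $\lambda_-<0$.
\end{lemma}
\begin{proof}
Since $(e^z\chi_0(z))'=e^z(\ep z-1)(z+2)$, the minimum of $e^z\chi_0(z)$ on $\R_+$ is $e^4-e^{c^2}$. This is positive for $c<2$. For $c\geq 2$, note that $\chi_0$ is strictly convex, $\chi_0(+\infty)=+\infty$, and $\chi_0(1)>0\geq16\ep-4=\chi_0(4)$. Next, $\chi_\kappa(c^2)<0<c^{-2}-e^{-c^2-1}/7=\chi_\kappa(c^2+1)$. Finally, $\chi_\kappa(0)<0$, while $\chi_\kappa(-2)=4\ep+1-e^2/7$ is non-negative exactly when $c\leq c^*$. \hfill$\square$
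\end{proof}

A real zero allows us to lower the order of a linear equation. Let $k\in\R$, let $\mu$ be a real zero of $\chi(z)=\ep z^2-z-1+ke^{-z}$, and put
$$(Ew)(t)=\ep w'(t)+(\ep\mu-1)w(t)-k\int_0^1e^{\mu(s-1)}w(t-s)\,ds.$$
Differentiation and integration by parts give, respectively, the two equalities
\begin{equation}\label{fact}
\ep w''-w'-w+kw(\cdot-1)=(Ew)'-\mu Ew=E(w'-\mu w).
\end{equation}
In particular, $Ee^{zt}=e^{zt}\chi(z)/(z-\mu)$. If $\lambda$ is a second real zero of $\chi$ (we allow $\lambda=\mu$ when $\mu$ is double), then $Ee^{\lambda t}=0$, and therefore
\begin{equation}\label{av}
e^{-\lambda t}E(e^{\lambda t}v)=\ep v'(t)+k\int_0^1e^{\mu(s-1)-\lambda s}\big(v(t)-v(t-s)\big)\,ds.
\end{equation}

We first determine the leading edge of a wave. For $c\geq2$ and $p\in\R$, consider
$$X_p(t)=\theta e^{\mu_1t}\Big(1-p\int_0^te^{(\mu_2-\mu_1)s}ds\Big).$$
This function solves $\ep X''-X'-X+e^4X(\cdot-1)=0$, and
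\begin{equation}\label{Xp}
X_p(0)=\theta,\qquad X_p'=\mu_1X_p-p\theta e^{\mu_2t}=\mu_2X_p-\theta(\mu_2-\mu_1+p)e^{\mu_1t}.
\end{equation}
The quantity $\xi(p):=X_p'(1)-z_1X_p(1)=(\mu_1-z_1)X_p(1)-p\theta e^{\mu_2}$ is affine and decreasing in $p$. Since $X_1(1)\leq0$ and $\ep(\mu_1-z_1)(z_2-\mu_1)=e^{4-\mu_1}$, we have
\begin{equation}\label{xi}
\xi(1)<0,\qquad \xi(0)=\frac{7}{\ep(z_2-\mu_1)}>\frac{7}{\ep z_2}.
\end{equation}

\begin{lemma}\label{edge}
If $x$ is a normalized wave, then $c\geq2$ and $x=X_p$ on $(-\infty,1]$ for some $p>0$.
\end{lemma}
\begin{proof}
Throughout the proof $t\leq1$, so that $g(x(t-1))=e^4x(t-1)$. The number $\rho=\sup_{t\leq1}x'(t)/x(t)$ is positive because $x(-\infty)=0$, and finite by (\ref{A}). Inserting $x(t-1-s)\geq e^{-\rho(1+s)}x(t)$ into (\ref{A}) and dividing by $x(t)$, we obtain
$$z_2-\rho\geq\frac{e^{4-\rho}}{\ep(\rho-z_1)},\qquad\mbox{that is,}\quad \chi_0(\rho)\leq0.$$
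Hence $c\geq2$ and $\rho\leq\mu_2$.

Consequently, $e^{-\mu_1t}(\mu_2x-x')$ is non-negative on $(-\infty,1]$. Write it as $C+v(t)$, where $C$ is its infimum. By (\ref{fact}) and (\ref{av}) with $(k,\mu,\lambda)=(e^4,\mu_2,\mu_1)$,
$$\ep v'(t)=\int_0^1\gamma(s)\big(v(t-s)-v(t)\big)\,ds$$
for a continuous function $\gamma>0$ on $[0,1]$. It follows that
$$I:=\ep v(t)+\int_0^1\gamma(s)\int_{t-s}^tv(r)\,dr\,ds$$
is a constant. With $\Gamma=\int_0^1\gamma$, the inequality $v\geq0$ yields
$$0\leq I\leq\ep v+\frac{\Gamma}{\min\gamma}\int_0^1\gamma(s)v(t-s)\,ds=\ep v+\frac{\Gamma}{\min\gamma}(\ep v'+\Gamma v)=C_1v'+C_2v,$$
where $C_1,C_2>0$. Integrating this differential inequality over $[t_0,t]$ and letting $t_0\to-\infty$, we get $v(t)\geq I/C_2$. But $\inf v=0$, so $I=0$ and $v\equiv0$.

Thus $x'=\mu_2x-Ce^{\mu_1t}$ and $x(0)=\theta$. By (\ref{Xp}), $x=X_p$ on $(-\infty,1]$ for some $p$. Finally, (\ref{B}) gives $\xi(p)\leq7/(\ep z_2)<\xi(0)$, so $p>0$. \hfill$\square$
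\end{proof}

Existence now follows from the intermediate value theorem, also at the minimal speed.

\begin{lemma}\label{exist}
A normalized wave exists for each $c\geq2$.
\end{lemma}
\begin{proof}
Let $p\in[0,1]$. For $t\leq0$ we have $X_p\geq\theta e^{\mu_1t}$, and then $X_p'>0$ by (\ref{Xp}), since $\mu_1>1$. So $X_p$ increases from $0$ to $\theta$ on $(-\infty,0]$ and solves (\ref{eq}) for $t\leq1$. Put $g=0$ on $(-\infty,0)$, and continue $X_p|_{(-\infty,1]}$ by the method of steps to a solution $x_p$ of (\ref{eq}) on $\R$. For each $t$, the value $x_p(t)$ is continuous in $p$.

Let $B_p(t)$ be the right-hand side of (\ref{B}) evaluated at $x_p$. Then $0\leq B_p\leq7/(\ep z_2)$, and $B_p(1)$ is continuous in $p$ by dominated convergence. In view of (\ref{xi}), there is $p$ with $\xi(p)=B_p(1)$. For this $p$, the functions $x_p'-z_1x_p$ and $B_p$ agree at $t=1$, and both solve $w'=z_2w-g(x_p(t-1))/\ep$. Hence they coincide, and $0\leq x_p'-z_1x_p\leq7/(\ep z_2)$. As $z_1<0$ and $x_p(0)>0$, the solution $x_p$ is positive and bounded on $\R_+$ as well. \hfill$\square$
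\end{proof}

The next lemma is the reason for our choice of $g$.

\begin{lemma}\label{cross}
For each normalized wave $x$ there is $T\in(0,1)$ such that
$$x(T)=1,\qquad x'>0\ \mbox{ on }(-\infty,T],\qquad x(T-1)\geq e^{-4},\qquad 1/7<x<7\ \mbox{ on }[T,+\infty).$$
Moreover, $x(+\infty)=1$.
\end{lemma}
\begin{proof}
By Lemma \ref{edge} and (\ref{Xp}), both $e^{-\mu_1t}x$ and $e^{-\mu_1t}x'$ decrease on $(-\infty,1]$. Since $\mu_1\leq4$,
\begin{equation}\label{har}
x(t-s)\geq e^{-4s}x(t),\qquad t\leq1,\ s\geq0.
\end{equation}
In particular, $g(x(-s))\geq7e^{-4s}$ for $s\geq0$. As $d\leq\sqrt2$, formula (\ref{K}) gives
\begin{equation}\label{over}
x(1)\geq\frac7d\int_0^\infty e^{(z_1-4)s}ds=\frac{7}{4d+2d/(1+d)}\geq\frac{7}{4+2\sqrt2}>1.
\end{equation}
So $x$ first reaches $1$ at some $T\in(0,1)$. The decreasing function $e^{-\mu_1t}x'$ is positive somewhere in $(T,1)$, hence on all of $(-\infty,T]$. Also, $x(T-1)\geq e^{-4}$ by (\ref{har}).

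We already know that $x<7$. Suppose that $x(t_0)=1/7$ at a first point $t_0>T$, so that $x'(t_0)\leq0$. If $t\geq t_0$ and $x'\leq0$ on $[t_0,t]$, then $g(x(t-1))>x(t)$. Indeed, this follows from (\ref{gb}) when $t-1\leq t_0$, and from $g(x(t-1))>x(t-1)\geq x(t)$ otherwise. Then $x''(t)<0$ by (\ref{eq}). Therefore $x'$ remains negative and decreasing on $(t_0,+\infty)$, which contradicts $x>0$.

Finally, $|g(x(t))-1|=|x(t)-1|/7$ for $t\geq T$. By (\ref{K}), the number $\ell=\limsup_{t\to+\infty}|x(t)-1|$ satisfies $\ell\leq\ell/7$, so $\ell=0$. \hfill$\square$
\end{proof}

\begin{corollary}\label{tail}
Set $y(t)=x(t)-1$ for $t\geq T$ and $y(t)=0$ for $t\leq T$. Then
\begin{equation}\label{first}
\ep\big(y'(t)+\alpha y(t)\big)+\frac17\int_0^1e^{\lambda_+(s-1)}y(t-s)\,ds\geq0,\qquad t>T,
\end{equation}
with equality for $t\geq T+1$.
\end{corollary}
\begin{proof}
The left-hand side is $Ey$ for $(k,\mu)=(-1/7,\lambda_+)$. It is bounded, since $x$ and, by (\ref{B}), $x'$ are bounded. The first equality in (\ref{fact}) applies for $t>T$, because $y$ is $C^2$ there and continuous on $\R$. Together with (\ref{eq}), it gives
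$$(Ey)'-\lambda_+Ey=-f,\qquad f(t):=g(x(t-1))-1+y(t-1)/7.$$
By Lemma \ref{cross} and (\ref{gb}), $f\geq0$ on $(T,T+1]$ and $f=0$ on $[T+1,+\infty)$. It remains to note that boundedness forces $(Ey)(t)=\int_t^\infty e^{\lambda_+(t-s)}f(s)\,ds$. \hfill$\square$
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}:
a) By Lemmas \ref{edge}--\ref{cross}, a wavefront exists if and only if $c\geq2$. Let $x,\tilde x$ be normalized waves with the same speed and with parameters $p\leq\tilde p$. If $p=\tilde p$, then $x=\tilde x$ by the method of steps. If $p<\tilde p$, the formula for $X_p$ shows that $w=x-\tilde x$ satisfies $w(0)=0$ and $w'>0$ on $[0,1]$. Since $w(+\infty)=0$, the derivative $w'$ has a first zero $t_0>1$, where $w''(t_0)\leq0$. But $x(t_0-1)>\tilde x(t_0-1)>\theta$ and $g$ decreases on $[\theta,+\infty)$, so
$$\ep w''(t_0)=w(t_0)+g(\tilde x(t_0-1))-g(x(t_0-1))>0,$$
a contradiction.

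\medskip
b) The profile is non-monotone because $x(-\infty)<x(+\infty)<x(1)$. Let $c\leq c^*$ and put $v=e^{-\lambda_-t}y$. By (\ref{first}) and (\ref{av}),
$$\ep v'(t)\geq\frac17\int_0^1e^{\lambda_+(s-1)-\lambda_-s}\big(v(t)-v(t-s)\big)\,ds,\qquad t>T.$$
Here $v=0$ on $(-\infty,T]$ and $v'(T+)>0$. At a first zero of $v'$ in $(T,+\infty)$ the right-hand side would be positive, so there is no such zero. Hence $y>0$ on $(T,+\infty)$. The equality in (\ref{first}) now shows that $x'=y'<0$ on $[T+1,+\infty)$.

\medskip
c) Let $c>c^*$, that is, $a:=4\ep+1<e^2/7$. We first show that $y$ has arbitrarily large zeros. Otherwise, $|y|$ is eventually positive and, by the equality in (\ref{first}), eventually decreasing. For large $t$, equation (\ref{eq}) written for $w=e^{2t}|y|$ is
$$\ep w''(t)-aw'(t)+aw(t)-(e^2/7)\,w(t-1)=0.$$
Consider
$$W(t)=a\int_0^1(1-s)w(t-s)\,ds-\ep w(t).$$
The second derivative of the integral is $w'(t)-w(t)+w(t-1)$, so
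$$W''(t)=-(e^2/7-a)\,w(t-1)<0.$$
Moreover, $w(t-s)\geq e^{-2s}w(t)$ and $\int_0^1(1-s)e^{-2s}ds=(1+e^{-2})/4$, whence $W>(a/4-\ep)w>0$. Being positive and concave near $+\infty$, $W$ has $W'\geq0$ there. Therefore $W''$ is integrable at $+\infty$. Then so is $w$, and so is $W$. This is impossible for a positive non-decreasing function.

Next, we show that the zeros of $x-1$ are simple and more than $1$ apart. For $v=e^{\alpha t}y$, relation (\ref{first}) takes the form
\begin{equation}\label{slow}
v'(t)\geq-\int_0^1\beta(s)v(t-s)\,ds,\qquad \beta(s)=\frac{e^{\lambda_+(s-1)+\alpha s}}{7\ep},\qquad\int_0^1\beta<\frac{e}{7\ep\lambda_+}<1,
\end{equation}
with equality for $t\geq T+1$. At $t_0=T$ we have
\begin{equation}\label{ind}
v(t_0)=0,\qquad v'(t_0+)>0,\qquad v\leq0\ \mbox{ on }[t_0-1,t_0].
\end{equation}
Let $t_1$ be the next zero of $v$, and let $M=\max_{[t_0,t_1]}v>0$. By (\ref{slow}), $v'>-M$ on $(t_0,t_1)$, so $v$ needs more than one unit of time to descend from $M$ to $0$. Thus $t_1>t_0+1$, and the equality in (\ref{slow}) gives $v'(t_1)<0$. Now $-v$ satisfies (\ref{ind}) at $t_1$ and (\ref{slow}) for $t>t_1$, so the claim follows by induction.

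Hence $x-1$ is oscillatory and has at most one zero in each interval $[t-1,t]$, which gives ${\rm sc}(\bar\phi_{ct})\leq2$. If $x-1$ does not change sign on $[t-1,t]$, then $t\leq T$ or $t\geq T+1$. In both cases $x'(t)$ is non-zero and has the sign opposite to that of $x-1$ on $(t-1,t)$. This follows from Lemma \ref{cross} in the first case, and from the equality in (\ref{first}) in the second. So ${\rm sc}(\bar\phi_{ct})\in\{1,2\}$ for all $t\in\R$. \hfill$\square$

\begin{remark}
The delay $h=1$ makes both critical speeds explicit. For either characteristic function, $(e^z\chi(z))'=e^z(\ep z-1)(z+2)$, so a double zero can occur only at $z=c^2$ or $z=-2$. The value $g(\theta)=7$ serves to make (\ref{over}) hold. The single inequality $e^2>7$ then ensures both that $c^*$ is finite and that $g(g(\theta))>\theta$. The latter property allows $g$ to be affine on the whole interval $[g(g(\theta)),g(\theta)]$.
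\end{remark}

\end{document}
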